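\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs, enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Jcal}{{\mathcal J}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Wcal}{{\mathcal W}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Funct}{Funct}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}

\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catc}{\widehat{\Cat}_{\mathrm{cocompl}}}
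\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\radj}{\mathrm{radj}}
\newcommand{\ladj}{\mathrm{ladj}}
\newcommand{\shom}{{\mathscr{H}\kern -2pt om}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}

\title{Presentable $(\infty,n)$-categories via dualizable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Stefanich's main theorems on presentable $(\infty,n)$-categories: the existence of the lax symmetric monoidal realization functor $\psi_n$, the existence of conical colimits in $\psi_n(\Ccal)$, and the passage to adjoints property. We define $\psi_n$ by an explicit formula involving a multisimplicial dualizable commutative algebra. No procedure for turning modules into enriched categories is needed.
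\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stefanich \cite{St} defines presentable $(\infty,n)$-categories by repeatedly passing from a symmetric monoidal $(\infty,1)$-category to its category of modules. Three theorems connect this definition with higher category theory. Each of the resulting objects has an underlying $(\infty,n)$-category; this $(\infty,n)$-category has conical colimits; and its colimits of right adjointable diagrams may be rewritten as limits. The original proofs rest on an extensive development of enriched category theory.

The purpose of this paper is to prove the three theorems directly. From here on we drop the symbol $\infty$ from our terminology, so that an $n$-category is an $(\infty,n)$-category.

\subsection{The realization functor}

Let $\Catc$ be the symmetric monoidal category of large categories with small colimits, and let $\kappa_0$ be the least large cardinal. Set $\Mcal_0 = \widehat{\Spc}$, and define inductively
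\[
n\PrL = \lbrace \kappa_0\text{-compact objects of } \Mcal_n \rbrace, \qquad \Mcal_{n+1} = \Mod_{n\PrL}(\Catc).
\]
Thus $0\PrL = \Spc$, $\Mcal_1 = \Catc$ and $1\PrL = \PrL$. The objects of $n\PrL$ are the presentable $n$-categories. If $\Ccal$ belongs to $\Mcal_n$ with $n \geq 1$, the action of $(n-1)\PrL$ attaches to any two objects $x, y$ of $\Ccal$ a Hom object $\shom_\Ccal(x,y)$ in $\Mcal_{n-1}$. We write $\psi_0$ for the identity of $\widehat{\Spc}$.

\begin{theorem}[{\cite[theorem 1.1.2]{St}}]\label{thm realization}
For each $n \geq 1$ there is a lax symmetric monoidal functor $\psi_n : \Mcal_n \rightarrow \widehat{n\Cat}$ such that:
\begin{enumerate}[\normalfont (i)]
\item The category $\psi_n(\Ccal)^{\leq 1}$ is the underlying category of $\Ccal$, naturally in $\Ccal$.
\item There is an equivalence $\Hom_{\psi_n(\Ccal)}(x,y) = \psi_{n-1}(\shom_\Ccal(x,y))$, natural in the objects $x, y$ of $\Ccal$.
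\end{enumerate}
\end{theorem}

Applying $\psi_{n+1}$ to the unit of $\Mcal_{n+1}$ produces the symmetric monoidal $(n+1)$-category of presentable $n$-categories.

The difficulty in theorem \ref{thm realization} lies in equipping the objects $\psi_{n-1}(\shom_\Ccal(x,y))$ with a coherent composition law, multiplicatively in $\Ccal$. We get around it as follows. If $A$ is a dualizable commutative algebra in $(n-1)\PrL$, then the space of maps between the free $A$-modules on $x$ and $y$ is
\[
\Map(1, A \otimes \shom_\Ccal(x,y)).
\]
These spaces therefore already have a composition law: that of the category $\Mod_A(\Ccal)$. Moreover, the space of chains of $k$ arrows in $\Mod_A(\Ccal)$ is again of the form $\Map(1, A' \otimes \Ccal)$, for a dualizable commutative algebra $A'$ one categorical level higher. This leads to the recursion
\[
A_0 = 1, \qquad A_n(k_1, \ldots, k_n) = \Funct\big([k_1], \Mod_{A_{n-1}(k_2, \ldots, k_n)}((n-1)\PrL)\big).
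\]
We define $\psi_n(\Ccal)$ to be the globular coreflection of the $n$-fold simplicial space $\Map(1, A_n \otimes \Ccal)$. It is lax symmetric monoidal in $\Ccal$ because $A_n$ is a commutative algebra.

\subsection{Conical colimits}

It follows quickly from this formula that $\psi_n$ commutes with $\Funct(\Ical, -)$. This is the main point in our proof of the second theorem.

\begin{theorem}[{\cite[theorems 1.2.1 and 5.4.6]{St}}]\label{thm conical}
Let $n \geq 1$, let $\Ccal$ belong to $\Mcal_n$, and let $\Ical$ be a small category. The diagonal $\delta: \psi_n(\Ccal) \rightarrow \Funct(\Ical, \psi_n(\Ccal))$ has a left adjoint. Furthermore, every colimit or limit diagram of shape $\Ical$ in $\Ccal$ is conical in $\psi_n(\Ccal)$.
\end{theorem}

\subsection{The passage to adjoints property}

For an $n$-category $\Dcal$ with $n \geq 2$, write $\Dcal^\radj$ and $\Dcal^\ladj$ for the wide subcategories of $\Dcal^{\leq 1}$ on the arrows which have a right adjoint and a left adjoint, respectively, in $\Dcal^{\leq 2}$.

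\begin{theorem}[{\cite[theorem 1.3.3]{St}}]\label{thm passage}
Let $n \geq 2$, let $\Ccal$ belong to $\Mcal_n$, and set $\Dcal = \psi_n(\Ccal)$. Then $\Dcal^\radj$ has small colimits, which are conical colimits in $\Dcal$, and $\Dcal^\ladj$ has small limits, which are conical limits in $\Dcal$. Passage to adjoints exchanges the two.
\end{theorem}

We deduce this from a statement about arbitrary $2$-categories with cocomplete Hom categories (theorem \ref{thm two cat}). All shapes of diagram are treated at once, and the statement about limits follows from the one about colimits.

\subsection{Relation to earlier work}

The three theorems, the definition of $n\PrL$, and proposition \ref{prop tower} below are due to Stefanich. He obtains $\psi_n$ by enriching $\Ccal$ over $\Mcal_{n-1}$ and then changing the enrichment along $\psi_{n-1}$. Parts of that route can now be quoted from the literature: see Heine \cite{He} and Reutter and Zetto \cite{RZ} for the relation between modules and enriched categories, and Lawson \cite{La} for the multiplicativity of change of enrichment. We use none of these results, nor any result of \cite{St}. The device of extracting an $n$-fold Segal space from a multisimplicial object by a right adjoint is taken from Haugseng \cite[section 4]{Spans}.

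For theorem \ref{thm passage} we keep Stefanich's plan of passing to Hom categories, ind-completing, and invoking Lurie's description of colimits in $\PrL$. Proposition \ref{prop cocomplete} corresponds to \cite[lemmas 5.5.6 and 5.5.16]{St}. There it depends on a theorem about $\kappa$-small limits of $\kappa$-compactly generated categories, proved by cofinality arguments (see Aoki \cite[section 3.1]{Ao} for a shorter account). We replace that theorem by a reduction to presheaf categories. Other coincidences of limits and colimits in this setting appear in \cite{CKW}, \cite{CDW} and \cite{BM}. Arguments close to our construction of right adjoints in \ref{subsection two cat} are used by Ramzi \cite[section 1]{Ra} for oplax colimits.

We construct $\psi_n$ anew, and do not prove that it is equivalent to the functor built in \cite{St}. Remark \ref{remark independence} shows that our proofs of theorems \ref{thm conical} and \ref{thm passage} apply to that functor too.

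\subsection{Organization}

Section \ref{section prelim} collects what we need about modules and Segal spaces. Section \ref{section realization} constructs $\psi_n$ and proves theorems \ref{thm realization} and \ref{thm conical}. Section \ref{section passage} proves theorem \ref{thm passage}.

\subsection{Conventions and notation}

We fix universes of small, large and very large sets, and apply the results of \cite{HTT} and \cite{HA} in whichever is appropriate. A hat on $\Spc$, $\Cat$ or $n\Cat$ denotes the large version. The words \emph{cocomplete} and \emph{cocontinuous} refer to small colimits. \emph{Compact} means $\kappa_0$-compact, and $\Ind$ means $\Ind_{\kappa_0}$, formed in the large universe. For a small category $K$ we write $\Pcal(K)$ for its category of presheaves of small spaces, which is its free cocompletion. Mapping spaces are denoted by $\Map$, and Hom objects in higher categories by $\Hom$.

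A cone $\delta d \rightarrow X$ in an $n$-category $\Dcal$ is a \emph{conical limit} if the induced map
\[
\Hom_\Dcal(e,d) \rightarrow \Hom_{\Funct(\Ical, \Dcal)}(\delta e, X)
\]
is an equivalence for every object $e$. Conical colimits are defined dually.

\section{Modules and Segal spaces}\label{section prelim}

This section prepares the two ingredients of the formula for $\psi_n$. In \ref{subsection modules} we check that the categories $\Mcal_n$ are well defined and compute maps between free modules. In \ref{subsection globular} we recall complete $n$-fold Segal spaces and construct the globular coreflection.

\subsection{Modules in cocomplete categories}\label{subsection modules}

We start with the size considerations behind the definition of $n\PrL$.

\begin{proposition}\label{prop tower}
For each $n \geq 0$ the category $\Mcal_n$ is compactly generated, and its compact objects contain the unit and are closed under tensor products. Hence $n\PrL$ is a commutative algebra in $\Catc$, and $\Mcal_{n+1}$ is defined. Moreover, $1\PrL = \PrL$.
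\end{proposition}
\begin{proof}
The case $n = 0$ is clear, so let $n \geq 1$. In the large universe, $\Catc$ and $\Mcal_n$ are presentably symmetric monoidal \cite[4.8.1.4, 4.8.4.2, 4.2.3.7]{HA}. The forgetful functors $\Mcal_n \rightarrow \Catc \rightarrow \widehat{\Cat}$ are conservative and preserve $\kappa_0$-filtered colimits (\cite[4.2.3.5]{HA}, \cite[5.5.7.11]{HTT}). For $K$ small, the free module on $\Pcal(K)$ corepresents $\Ccal \mapsto \Map(K, \Ccal)$, and is therefore compact. For $K = [1]$ this functor is conservative. So $\Mcal_n$ is compactly generated, and $n\PrL$ is the closure of these free modules under small colimits. It is closed under tensor products because $\Pcal(K) \otimes \Pcal(K') = \Pcal(K \times K')$.

Now take $n = 1$. A presentable category is the localization of some $\Pcal(K)$ at a small set $S$ of arrows. This is the pushout of $\Pcal(K) \leftarrow \Pcal(S \times [1]) \rightarrow \Pcal(S)$ in $\Catc$, so it is compact. It remains to see that $\PrL$ is closed under small colimits in $\Catc$. For a suitable small regular cardinal $\kappa$, a given small diagram in $\PrL$ arises by $\kappa$-ind-completion from a diagram of small categories $K_i$ with $\kappa$-small colimits. A cocone with tip $\Wcal$ is then a functor $\colim K_i \rightarrow \Wcal$, with the colimit formed in $\Cat$, which sends a certain small set of cocones to colimit cocones. Such functors are corepresented by an accessible localization of $\Pcal(\colim K_i)$.
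\end{proof}

\begin{notation}\label{notation hom}
Let $n \geq 1$. By proposition \ref{prop tower} we have $\Mcal_{n-1} = \Ind((n-1)\PrL)$. This is the category of presheaves of large spaces on $(n-1)\PrL$ which send small colimits to limits \cite[5.3.5.4]{HTT}. For $\Ccal$ in $\Mcal_n$ and $x, y$ in $\Ccal$, we let $\shom_\Ccal(x,y)$ be the presheaf $v \mapsto \Map_\Ccal(v \otimes x, y)$. It sends small colimits in $x$ to limits, and preserves small limits in $y$.
\end{notation}

We will use two standard sources of dualizable objects.
\begin{enumerate}[(a)]
\item For $K$ small and $\Wcal$ in $\Catc$, the canonical functor $\Funct(K, \Spc) \otimes \Wcal \rightarrow \Funct(K, \Wcal)$ is an equivalence. For presentable $\Wcal$ this follows from \cite[4.8.1.17]{HA}, and the general case follows since both sides preserve $\kappa_0$-filtered colimits. The target is the internal Hom from $\Pcal(K)$ to $\Wcal$, so $\Funct(K, \Spc)$ is dualizable, with dual $\Pcal(K)$.
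\item Let $\Vcal$ be a commutative algebra in $\Catc$. Extension of scalars makes $A \mapsto \Mod_A(\Vcal)$ a functor $\CAlg(\Vcal) \rightarrow \CAlg(\Mod_\Vcal(\Catc))$. Its values are dualizable $\Vcal$-modules, and for a $\Vcal$-module $\Ccal$ one has $\Mod_A(\Vcal) \otimes_\Vcal \Ccal = \Mod_A(\Ccal)$, naturally in $A$ and $\Ccal$ \cite[4.8.4.6, 4.8.4.8, 4.8.5.16]{HA}.
\end{enumerate}
Since the unit of $\Mcal_n$ is compact, every dualizable object of $\Mcal_n$ belongs to $n\PrL$.

\begin{lemma}\label{lemma free}
Let $n \geq 1$ and let $\Ccal$ belong to $\Mcal_n$. Let $A$ be a commutative algebra in $\Mcal_{n-1}$ whose underlying object is dualizable, and let $F: \Ccal \rightarrow \Mod_A(\Ccal)$ be the free module functor. There are equivalences
\[
\Map_{\Mod_A(\Ccal)}(Fx, Fy) = \Map_\Ccal(A^\vee \otimes x, y) = \Map_{\Mcal_{n-1}}(1, A \otimes \shom_\Ccal(x,y)),
\]
natural in $A$, $x$ and $y$.
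\end{lemma}
\begin{proof}
The first space is $\Map_\Ccal(x, A \otimes y)$. Under this identification, extension of scalars along $A \rightarrow A'$ is composition with $A \otimes y \rightarrow A' \otimes y$. By duality this space agrees with the second. By definition the second is $\Map(A^\vee, \shom_\Ccal(x,y))$, which agrees with the third by duality again.
\end{proof}

\subsection{Globular presheaves}\label{subsection globular}

Let $\Pcal_n$ be the category of presheaves of large spaces on $\Delta^{\times n}$. We write $0$ for the terminal object of $\Delta^{\times n}$, and identify spaces with constant presheaves. For $n \geq 1$ we write objects of $\Delta^{\times n}$ as pairs $(k, \theta)$ with $\theta$ in $\Delta^{\times (n-1)}$, and regard an object $X$ of $\Pcal_n$ as a simplicial object $X_\bullet$ of $\Pcal_{n-1}$. A point of $X(0)$ is the same as a global section of $X_0$. Given such points $x_0, \ldots, x_k$, we write $X(x_0, \ldots, x_k)$ for the fiber of $X_k \rightarrow X_0^{k+1}$ over them.

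\begin{definition}
Every object of $\Pcal_0$ is globular, and is a $0$-category. Let $n \geq 1$. An object $X$ of $\Pcal_n$ is globular if $X_0$ is constant and each $X_k$ is globular. It is an $n$-category if $X_0$ is constant, each $X_k$ is an $(n-1)$-category, $X_\bullet$ satisfies the Segal condition, and the Segal space $X(\bullet, 0)$ is complete.
\end{definition}

These are Barwick's complete $n$-fold Segal spaces. By \cite[section 7]{Rect}, they form a category equivalent to the category $\widehat{n\Cat}$ defined by iterated enrichment. The underlying category $X^{\leq 1}$ has nerve $X(\bullet, 0)$, and $\Hom_X(x,y) = X(x,y)$. The value of $\Hom_X(x,y)$ at $\theta$ is a mapping space of the Segal space $X(\bullet, \theta)$. As this Segal space receives a map from $X(\bullet, 0)$, this also describes the functoriality of $\Hom_X(x,y)$ in $x$ and $y$.

\begin{remark}\label{remark fiberwise}
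Globular objects and $n$-categories are both closed under limits in $\Pcal_n$. If $X$ maps to a constant presheaf and all the fibers are $n$-categories, then $X$ is an $n$-category. Indeed, each condition in the definition compares a value of $X$ with a limit of values of $X$ indexed by a weakly contractible category, and may therefore be checked on fibers.
\end{remark}

\begin{lemma}\label{lemma gamma}
The inclusion of the globular objects into $\Pcal_n$ has a right adjoint $\gamma_n$. If $n \geq 1$, the counit induces equivalences
\begin{enumerate}[\normalfont (i)]
\item $(\gamma_n X)(\bullet, 0) = X(\bullet, 0)$, and
\item $(\gamma_n X)(x_0, \ldots, x_k) = \gamma_{n-1}(X(x_0, \ldots, x_k))$ for all points $x_0, \ldots, x_k$ of $X(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\gamma_0 = \id$ and argue by induction. Define $X'$ by $X'_k = \gamma_{n-1}(X_k)$, so that $X'_k(0) = X_k(0)$. Let $S = X(0)$. Then $S \rightarrow X'_0$ is the universal map to $X'_0$ from a constant presheaf. For $Z$ in $\Pcal_{n-1}$ write $Z^{\bullet + 1}$ for the simplicial object $k \mapsto Z^{k+1}$; this construction is right adjoint to $Y \mapsto Y_0$. Set
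\[
\gamma_n X = X' \times_{(X'_0)^{\bullet+1}} S^{\bullet+1}.
\]
This is globular, and for globular $Y$ we have
\[
\Map(Y, \gamma_n X) = \Map(Y, X') \times_{\Map(Y_0, X'_0)} \Map(Y_0, S) = \Map(Y, X') = \Map(Y, X).
\]
Item (i) holds because $S \rightarrow X'_0$ is an equivalence at $0$. Item (ii) holds because $\gamma_{n-1}$ preserves limits.
\end{proof}

\section{The realization functor}\label{section realization}

We can now write down $\psi_n$. We verify in \ref{subsection structure} that it takes values in $n$-categories with the expected Hom objects, and in \ref{subsection conical} that these have conical colimits.

\subsection{The $n$-categorical structure}\label{subsection structure}

The whole construction is encoded in one diagram of algebras.

\begin{construction}\label{construction psi}
We define functors $A_n : (\Delta^{\times n})^\op \rightarrow \CAlg(\Mcal_n)$ with dualizable values. Let $A_0$ be the unit. For $n \geq 1$ set
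\[
A_n(k, \theta) = \Funct([k], \Spc) \otimes \Mod_{A_{n-1}(\theta)}((n-1)\PrL),
\]
where $\Funct([k], \Spc)$ carries the pointwise product. This is functorial by restriction in $[k]$ and by extension of scalars in $\theta$. It is dualizable by (a) and (b). By induction, $A_n(0)$ is the unit.

For $\Ccal$ in $\Mcal_n$, define objects of $\Pcal_n$ by
\[
U_n(\Ccal) = \Map_{\Mcal_n}(1, A_n(-) \otimes \Ccal), \qquad \psi_n(\Ccal) = \gamma_n U_n(\Ccal).
\]
Tensoring with a commutative algebra and mapping out of the unit are lax symmetric monoidal, and $\gamma_n$ preserves products. Hence $\psi_n$ is a lax symmetric monoidal functor from $\Mcal_n$ to $\Pcal_n$ with its cartesian structure. Note that $U_0 = \psi_0$ is the identity.
\end{construction}

\begin{notation}
Let $n \geq 1$. For a diagram $E: (\Delta^{\times (n-1)})^\op \rightarrow \widehat{\Cat}$, let $NE$ be the presheaf $(k, \theta) \mapsto \Map([k], E(\theta))$, and put $\Gamma E = \gamma_n NE$. For $\Ccal$ in $\Mcal_n$, let
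\[
E_\Ccal(\theta) = \Mod_{A_{n-1}(\theta)}(\Ccal).
\]
This is a diagram in $\Catc$ with $E_\Ccal(0) = \Ccal$, and the transition functor $E_\Ccal(0) \rightarrow E_\Ccal(\theta)$ is the free module functor $F$. By (a) and (b) we have $U_n(\Ccal) = NE_\Ccal$, and so $\psi_n(\Ccal) = \Gamma E_\Ccal$.
\end{notation}

\begin{proof}[Proof of theorem \ref{thm realization}]
We show by induction on $n$ that $X = \psi_n(\Ccal)$ is an $n$-category satisfying (i) and (ii). It is globular by construction. By lemma \ref{lemma gamma}(i), the simplicial space $X(\bullet, 0)$ is the nerve of $E_\Ccal(0) = \Ccal$, and in particular it is complete.

Let $x_0, \ldots, x_k$ be objects of $\Ccal$. The fiber $(NE_\Ccal)(x_0, \ldots, x_k)$ is the presheaf
\[
\theta \mapsto \prod_{i = 1}^k \Map_{E_\Ccal(\theta)}(F x_{i-1}, F x_i).
\]
By lemma \ref{lemma free}, the $i$-th factor is $U_{n-1}(\shom_\Ccal(x_{i-1}, x_i))$, naturally in $x_{i-1}$ and $x_i$. Lemma \ref{lemma gamma}(ii) therefore gives
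\[
X(x_0, \ldots, x_k) = \prod_{i=1}^k X(x_{i-1}, x_i) = \prod_{i=1}^k \psi_{n-1}(\shom_\Ccal(x_{i-1}, x_i)).
\]
The first equivalence says that the Segal map of $X_k$ is invertible on each fiber over the space $X_0^{k+1}$, so $X_\bullet$ satisfies the Segal condition. The second equivalence, the inductive hypothesis and remark \ref{remark fiberwise} show that $X_k$ is an $(n-1)$-category. Hence $X$ is an $n$-category. We have seen (i), and (ii) is the case $k = 1$ of the last display.
\end{proof}

\begin{remark}
The equivalence in (a) is lax symmetric monoidal in $\Wcal$, for the pointwise tensor product on $\Funct(K, \Wcal)$. So item (i) of the theorem identifies $\psi_n(-)^{\leq 1}$ with the forgetful functor as a lax symmetric monoidal functor.
\end{remark}

\subsection{Conical colimits}\label{subsection conical}

Fix a small category $\Ical$, regarded as an $n$-category by placing its nerve in the first simplicial direction. For a diagram of categories $E$, write $E^\Ical$ for the diagram $\theta \mapsto \Funct(\Ical, E(\theta))$.

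\begin{proof}[Proof of theorem \ref{thm conical}]
Let $E = E_\Ccal$. By (a) we have $E^\Ical = E_{\Funct(\Ical, \Ccal)}$, so $\Gamma(E^\Ical)$ is an $n$-category. The nerve commutes with internal Homs, so for every $n$-category $Y$ we have
\[
\Map(Y \times \Ical, \Gamma E) = \Map(Y \times \Ical, NE) = \Map(Y, N(E^\Ical)) = \Map(Y, \Gamma(E^\Ical)).
\]
Thus $\Funct(\Ical, \psi_n(\Ccal)) = \Gamma(E^\Ical)$, naturally in $\Ical$. In particular, the diagonal of $\psi_n(\Ccal)$ is the image under $\Gamma$ of the diagonal $\delta: E \rightarrow E^\Ical$.

For cocomplete $\Wcal$, the adjunction $\colim \dashv \delta$ between $\Funct(\Ical, \Wcal)$ and $\Wcal$ is obtained from the case $\Wcal = \Spc$ by tensoring with $\Wcal$. It is therefore natural in $\Wcal$. We obtain maps of diagrams
\[
\colim: E^\Ical \rightarrow E, \qquad \eta: [1] \times E^\Ical \rightarrow E^\Ical, \qquad \epsilon: [1] \times E \rightarrow E,
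\]
together with maps $[2] \times E^\Ical \rightarrow E$ and $[2] \times E \rightarrow E^\Ical$ witnessing the triangle identities. The functor $\Gamma$ preserves products and sends the constant diagram $[k]$ to $[k]$. It therefore carries these data to an adjunction $\Gamma(\colim) \dashv \Gamma(\delta)$.

Finally, let $\delta d \rightarrow X$ be a limit cone in $\Ccal$, and let $e$ be an object of $\Ccal$. By lemma \ref{lemma gamma}(ii), the map $\Hom(e, d) \rightarrow \Hom(\delta e, X)$ is obtained by applying $\gamma_{n-1}$ to the map of presheaves whose value at $\theta$ is
\[
\Map_{E(\theta)}(Fe, Fd) \rightarrow \lim_i \Map_{E(\theta)}(Fe, FX_i).
\]
This is an equivalence, because by lemma \ref{lemma free} the space $\Map(Fx, Fy) = \Map_\Ccal(A_{n-1}(\theta)^\vee \otimes x, y)$ preserves limits in $y$. The same space sends small colimits in $x$ to limits, which gives the statement for colimit cones.
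\end{proof}

\begin{remark}\label{remark independence}
This remark is not used elsewhere. Suppose that $\psi'_n$ is any family of functors satisfying (i) and (ii) of theorem \ref{thm realization} naturally in $\Ccal$, $x$ and $y$, as the functors of \cite{St} do by construction. Then theorems \ref{thm conical} and \ref{thm passage} hold for $\psi'_n$.

Indeed, objects and Hom objects in a limit of modules are computed termwise, so $\psi'_n$ preserves small limits by induction. Let $\Dcal = \psi'_n(\Ccal)$, and let $E(\theta)$ be the completion of the Segal space $\Dcal(\bullet, \theta)$. Then $\Dcal = \Gamma E$ by lemma \ref{lemma gamma}. By (ii) and notation \ref{notation hom}, the essentially surjective functors $\Ccal \rightarrow E(\theta)$ preserve small limits and colimits. Let $E'(\theta) \subset E(\theta)^\Ical$ be the full subcategory on the diagrams coming from $\Ccal$. By lemma \ref{lemma gamma} we have $\Gamma E' = \Gamma(E^\Ical)$. This is an $n$-category, since its Hom objects are limits of those of $\Dcal$, and so it is $\Funct(\Ical, \Dcal)$ as before. The map $\delta: E \rightarrow E'$ has termwise left adjoints which commute with the transition functors, so it has a left adjoint as a map of diagrams \cite[7.3.2.11]{HA}. The rest of the proof above is unchanged. The next section uses only (i), (ii) and theorem \ref{thm conical}.
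\end{remark}

\section{The passage to adjoints property}\label{section passage}

Lurie's theorem \cite[5.5.3.4, 5.5.3.18]{HTT} states that a small cocone in $\PrL$ is a colimit if and only if the cone formed by its right adjoints is a limit of categories. In \ref{subsection cocomplete} we prove a version of it for cocomplete categories. In \ref{subsection two cat} we apply that version to the Hom categories of a $2$-category, and deduce theorem \ref{thm passage}.

\subsection{Limits of cocomplete categories}\label{subsection cocomplete}

We call a diagram of categories $B: \Jcal \rightarrow \widehat{\Cat}$ \emph{left adjointable} if its transition functors have left adjoints. Equivalently, the associated cartesian fibration over $\Jcal^\op$ is also cocartesian. In that case it classifies the diagram $B^L$ of left adjoints \cite[4.7.4.17]{HA}. A \emph{morphism} of left adjointable diagrams is a natural transformation which commutes with the left adjoints, in the sense that the mates of its naturality squares are invertible.

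\begin{proposition}\label{prop cocomplete}
Let $B: \Jcal \rightarrow \Catc$ be a small left adjointable diagram, with limit $B_\infty$ and projections $p_j: B_\infty \rightarrow B_j$.
\begin{enumerate}[\normalfont (i)]
\item The functors $p_j$ have left adjoints, and passage to left adjoints turns the limit cone into a colimit diagram in $\Catc$. In particular, the images of the $p_j^L$ generate $B_\infty$ under small colimits.
\item If $h: B \rightarrow B'$ is a morphism of left adjointable diagrams in $\Catc$, then the mates $p_j'^L h_j \rightarrow h_\infty p_j^L$ are invertible.
\end{enumerate}
\end{proposition}

The following lemma, a downward L\"owenheim--Skolem argument, will let us reduce to presheaf categories.

\begin{lemma}\label{lemma small}
Let $B$ be as above and let $b$ be an object of some $B_j$. There are a left adjointable diagram of small categories $S: \Jcal \rightarrow \Cat$, and a morphism $\Pcal(S) \rightarrow B$ of left adjointable diagrams in $\Catc$, such that $b$ is in the image of $\Pcal(S_j)$.
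\end{lemma}
\begin{proof}
Represent $\Jcal$ by a small simplicial set, and $B$ by a cartesian and cocartesian fibration of simplicial sets $\pi: \Bcal \rightarrow \Jcal^\op$. A small simplicial subset of $\Bcal$ poses only a small set of lifting problems over $\Jcal^\op$ of the following kinds:
\begin{itemize}
\item filling an inner horn;
\item finding a $\pi$-cartesian lift of an edge with given target, or a $\pi$-cocartesian lift with given source;
\item filling a right horn whose last edge is $\pi$-cartesian, or a left horn whose first edge is $\pi$-cocartesian.
\end{itemize}
All of them have solutions in $\Bcal$. Start with the vertex $b$, adjoin a solution to each problem, and repeat countably many times. The union is a small cartesian and cocartesian fibration $\Scal \rightarrow \Jcal^\op$, whose inclusion into $\Bcal$ preserves both kinds of edges. It classifies a morphism of left adjointable diagrams $S \rightarrow B$. Extend this by colimits to $\Pcal(S) \rightarrow B$. The functor $\Pcal$ preserves adjunctions, and the mates remain invertible since this can be checked on representables.
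\end{proof}

\begin{proof}[Proof of proposition \ref{prop cocomplete}]
Let $\Qcal$ be the limit of the left adjointable diagram $\Ind(B)$, and let $q_j : \Qcal \rightarrow \Ind(B_j)$ be the projections. They preserve large colimits. By Lurie's theorem in the large universe, they have left adjoints which exhibit $\Qcal$ as the colimit of $\Ind(B^L)$ among very large presentable categories. The functor $\Ind$ preserves colimits \cite[5.5.7.6, 5.5.7.10]{HTT}. Hence $\Qcal = \Ind(\Kcal)$, where $\Kcal$ is the colimit of $B^L$ in $\Catc$, and $q_j^L$ extends the leg $B_j \rightarrow \Kcal$.

Both $\Kcal$ and $B_\infty$ are now full subcategories of $\Qcal$ closed under small colimits. The first consists of the compact objects, and the second of the objects whose projections are all compact. Item (i) will follow once we show that they coincide. We have $B_\infty \subset \Kcal$, because small limits of spaces commute with $\kappa_0$-filtered colimits.

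Let $h: B \rightarrow B'$ be as in (ii), and let $\widehat{h} : \Qcal \rightarrow \Qcal'$ be the limit of the functors $\Ind(h_j)$. These commute with the left adjoints of the transition functors, so their right adjoints commute with the transition functors. It follows that $\widehat{h}$ has a right adjoint which is computed termwise, that is, which commutes with the projections \cite[4.7.4.18]{HA}. Taking left adjoints, we find that the mate
\begin{equation}\label{eq mate}
q_j'^L \Ind(h_j) \rightarrow \widehat{h}\, q_j^L
\end{equation}
is invertible. Once $\Kcal = B_\infty$ is known for all diagrams, item (ii) is the restriction of this statement to compact objects.

It remains to prove that $\Kcal \subset B_\infty$. Suppose first that $B = \Pcal(S)$, with $S$ as in lemma \ref{lemma small}. Then $\Kcal = \Pcal(\colim S^L)$ is presentable, so each leg $B_j \rightarrow \Kcal$ has a right adjoint. This right adjoint is the restriction of $q_j$ to $\Kcal$. Hence $q_j(\Kcal) \subset B_j$ for all $j$, as required.

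In general, $\Kcal$ is generated under small colimits by the objects $q_j^L(b)$ with $b$ in $B_j$, so it is enough to show that these belong to $B_\infty$. Choose $h: \Pcal(S) \rightarrow B$ with $b = h_j(s)$, using lemma \ref{lemma small}. By \eqref{eq mate} we have $q_j^L(b) = \widehat{h}(q_j^L(s))$. The object $q_j^L(s)$ lies in $\Pcal(S)_\infty$ by the previous paragraph, and $\widehat{h}$ maps $\Pcal(S)_\infty$ into $B_\infty$.
\end{proof}

\subsection{Locally cocomplete $2$-categories}\label{subsection two cat}

Let $\Dcal$ be a large $2$-category, and write $H(x,y)$ for $\Hom_\Dcal(x,y)$. If an arrow $f$ has a right adjoint $f^R$, then precomposition with $f^R$ is left adjoint to precomposition with $f$, compatibly with postcomposition.

We recall how passage to adjoints is made coherent in $\Dcal$ (see \cite[chapter 12]{GR} and \cite{AGH} for more general statements). A diagram $X: \Ical \rightarrow \Dcal^\radj$ gives a $2$-functor $w \mapsto H(X, w)$ from $\Dcal$ to left adjointable diagrams on $\Ical^\op$ and their morphisms. Straightening the associated fibrations in the other variance gives a $2$-functor $w \mapsto H(X,w)^L$, that is, a diagram $\Ical \rightarrow \Funct(\Dcal, \widehat{\Cat})$. Its values are corepresentable, so by the Yoneda lemma \cite{Hi} it comes from a diagram $X^R: \Ical^\op \rightarrow \Dcal^\ladj$. This procedure is reversible and natural in $\Ical$. It thus defines an equivalence $(\Dcal^\radj)^\op = \Dcal^\ladj$ such that $H(X^R, w) = H(X,w)^L$.

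\begin{theorem}\label{thm two cat}
Assume that:
\begin{itemize}
\item The categories $H(x,y)$ are cocomplete, and composition with any arrow, on either side, is cocontinuous.
\item The category $\Dcal^{\leq 1}$ is cocomplete, and each $H(-,w)$ sends small colimits to limits.
\end{itemize}
Let $X: \Ical \rightarrow \Dcal^\radj$ be a small diagram, and let $X^\rhd$ be its colimit cocone in $\Dcal^{\leq 1}$. Then $X^\rhd$ is a colimit diagram in $\Dcal^\radj$, and $(X^\rhd)^R$ is a limit diagram in both $\Dcal^\ladj$ and $\Dcal^{\leq 1}$.
\end{theorem}

We will recognize adjoints by a classical criterion (see \cite{SW}). Given $f: x \rightarrow y$ and $a: x \rightarrow w$, an \emph{absolute extension} of $a$ along $f$ is an arrow $a': y \rightarrow w$ with a $2$-cell $a \rightarrow a' f$ such that the induced map
\[
\Map(ta', c) \rightarrow \Map(ta, cf)
\]
is an equivalence for all $t: w \rightarrow w'$ and $c: y \rightarrow w'$.

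\begin{lemma}\label{lemma absolute}
An arrow $f: x \rightarrow y$ has a right adjoint if and only if $\id_x$ has an absolute extension along $f$. In that case $a f^R$ is an absolute extension of $a$, for every $a: x \rightarrow w$.
\end{lemma}
\begin{proof}
If $f^R$ exists, the assertion about $af^R$ restates the adjunction between the precomposition functors. Conversely, let $\eta: \id_x \rightarrow rf$ be an absolute extension. Taking $t = f$ and $c = \id_y$ gives $\epsilon: fr \rightarrow \id_y$ with $\epsilon f \circ f \eta = \id_f$. The endomorphisms $r \epsilon \circ \eta r$ and $\id_r$ of $r$ then both correspond to $\eta$ under the equivalence for $t = \id_x$ and $c = r$. So they are homotopic.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm two cat}]
Let $u_i: X_i \rightarrow z$ be the legs of $X^\rhd$. For every object $w$, the category $H(z,w)$ is the limit of the left adjointable diagram $H(X,w)$ in $\Catc$, with projections $u_i^*$. Postcomposition with an arrow $w \rightarrow w'$ is a morphism of such diagrams. By proposition \ref{prop cocomplete}, the functors $u_i^*$ have left adjoints which commute with postcomposition. In particular $\id_{X_i}$ has an absolute extension along $u_i$. So $u_i$ has a right adjoint, and $X^\rhd$ lies in $\Dcal^\radj$.

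To see that $X^\rhd$ is a colimit diagram there, we must show that an arrow $f: z \rightarrow y$ has a right adjoint whenever every $fu_i$ does. Consider the objects of $H(z,z)$ which have an absolute extension along $f$. They are closed under small colimits: the extensions are functorial by their universal property, and since postcomposition is cocontinuous, a colimit of absolute extensions is an absolute extension of the colimit. They include $b u_i^R$ for each $b: X_i \rightarrow z$, since
\[
\Map(t\, b (fu_i)^R, c) = \Map(tb, c f u_i) = \Map(t\, b u_i^R, cf).
\]
By proposition \ref{prop cocomplete}(i), the objects $bu_i^R$ generate $H(z,z)$ under small colimits. Hence $\id_z$ has an absolute extension along $f$, and lemma \ref{lemma absolute} applies.

The equivalence $(\Dcal^\radj)^\op = \Dcal^\ladj$ now shows that $(X^\rhd)^R$ is a limit diagram in $\Dcal^\ladj$. It remains to treat $\Dcal^{\leq 1}$. Write $H^x$ for the functor $H(x,-): \Dcal^{\leq 1} \rightarrow \Catc$. By proposition \ref{prop cocomplete}(i), the cocone $H((X^\rhd)^R, w) = H(X^\rhd, w)^L$ is a colimit diagram in $\Catc$ for every $w$. So for each object $e$ the map
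\[
\Map(H^z, H^e) \rightarrow \lim_i \Map(H^{X^R_i}, H^e)
\]
is an equivalence. The map $\Map(e, x) \rightarrow \Map(H^x, H^e)$ has a retraction natural in $x$, given by passing to spaces of objects and applying the ordinary Yoneda lemma. Hence $\Map(e,z) \rightarrow \lim_i \Map(e, X^R_i)$ is a retract of an equivalence, and is itself an equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm passage}]
By theorem \ref{thm realization}, the $2$-category $\psi_n(\Ccal)^{\leq 2}$ has underlying category $\Ccal$, and its functor $H(-,-)$ is the composite of $\shom_\Ccal(-,-)$ with the forgetful functors $\Mcal_{n-1} \rightarrow \Catc \rightarrow \widehat{\Cat}$. These preserve limits, so by notation \ref{notation hom} both hypotheses of theorem \ref{thm two cat} hold. Every small diagram in $\Dcal^\ladj$ has the form $X^R$. Hence $\Dcal^\radj$ has small colimits, $\Dcal^\ladj$ has small limits, passage to adjoints exchanges them, and both are preserved by the inclusions into $\Ccal$. They are conical in $\psi_n(\Ccal)$ by theorem \ref{thm conical}.
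\end{proof}

\begin{thebibliography}{CDW}

\bibitem[AGH]{AGH} F. Abell\'an, A. Gagna and R. Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, arXiv:2404.03971.

\bibitem[Ao]{Ao} K. Aoki, \emph{Higher presentable categories and limits}, arXiv:2510.13503.

\bibitem[BM]{BM} S. Ben-Moshe, \emph{Categorical ambidexterity}, arXiv:2411.17281.

\bibitem[CKW]{CKW} A. Carboni, S. Kasangian and R. Walters, \emph{An axiomatics for bicategories of modules}, J. Pure Appl. Algebra 45 (1987), 127--141.

\bibitem[CDW]{CDW} M. Christ, T. Dyckerhoff and T. Walde, \emph{Lax additivity}, arXiv:2402.12251.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, volume I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Ha1]{Rect} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015), 1931--1982.

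\bibitem[Ha2]{Spans} R. Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018), 1427--1488.

\bibitem[He]{He} H. Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).

\bibitem[Hi]{Hi} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[La]{La} T. Lawson, \emph{Lax monoidality for products of enriched higher categories}, arXiv:2305.15204.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ra]{Ra} M. Ramzi, \emph{Free rigid commutative algebras}, arXiv:2604.01854.

\bibitem[RZ]{RZ} D. Reutter and M. Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.

\bibitem[St]{St} G. Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

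\bibitem[SW]{SW} R. Street and R. Walters, \emph{Yoneda structures on $2$-categories}, J. Algebra 50 (1978), 350--379.

\end{thebibliography}

\end{document}
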